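\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The number of surviving slits\\ in the Laplacian path model with noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that arbitrarily weak random errors in the Loewner weights select the number of surviving slits in a stepwise version of the geodesic Laplacian path model. From every initial configuration with at least three slits, almost surely exactly two survive if the growth exponent satisfies $\eta>2$, and exactly three if $1\le\eta<2$.
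\end{abstract}

\section{Introduction and results}

The multiple--slit Loewner equation describes finitely many growing curves by driving functions and weights. Roth and Schlei\ss inger \cite{RS13} showed that a given multi--slit can always be generated with constant weights. In Laplacian growth, one of the applications they point to, the weights are dictated by the slits, and the slits compete by screening each other. The basic question is how many of them survive. We answer it for a randomly perturbed form of the geodesic model of Carleson and Makarov \cite{CM02}, for any number of slits and any initial configuration, apart from a critical case.

\medskip

Let $K_t$ be an increasing family of continua with connected complements, such that $0\in K_t$ and $K_t$ has logarithmic capacity $e^t$. Let $e^tF_t$, with $F_t(w)=w+O(1)$, map $\{|w|>1\}$ conformally onto $\mathbb C\setminus K_t$, and put $f_t(z):=e^tF_t(e^{-iz})$ for $\Im z>0$. The growth of $n$ slits along hyperbolic geodesics towards $\infty$ is described by
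\begin{align}
\dot f_t(z)&=-f_t'(z)\sum_{k=1}^n\lambda_k(t)\cot\frac{z-\theta_k(t)}2,\label{loew}\\
\dot\theta_j(t)&=\sum_{k\ne j}\lambda_k(t)\cot\frac{\theta_j(t)-\theta_k(t)}2,\label{geo}
\end{align}
where the weights $\lambda_k\ge0$ have sum $1$. The tip $w_j(t):=f_t(\theta_j(t))$ moves with speed $2\lambda_j|f_t''(\theta_j)|$, and the gradient of Green's function has a singularity of strength $|f_t''(\theta_j)|^{-1/2}$ there. In the \textit{geodesic Laplacian path model} with exponent $\eta>0$ the speeds are proportional to the $\eta$th powers of these strengths. This means that
\[
\lambda_j\ \text{ is proportional to }\ |f_t''(\theta_j)|^{-s},\qquad s:=1+\eta/2,
\]
see \cite{Sel99,CM02,GS08}. (Some authors use $s$ as the parameter.) The value $\eta=1$ corresponds to diffusion--limited aggregation.

The known results on the long--time behaviour concern special configurations. The following one is typical. We quote it for comparison only.

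\begin{theoremA}[Carleson and Makarov \cite{CM02}]
The regular star with three arms is a self--similar solution. It is locally stable for $0<\eta<\eta_c$ and unstable for $\eta>\eta_c$, where $1+\eta_c/2=18/(3+4\log2)$, that is, $\eta_c=4.23\ldots$
\end{theoremA}

We perturb the model as follows. Fix a step length $\tau>0$ and a noise level $\sigma>0$, both as small as we please, and let $\T:=\{0,\tau,2\tau,\dots\}$. The weights are constant on each \textit{step} $(t-\tau,t]$, $t\in\T$. The \textit{initial data} consist of a continuum $K_{-\tau}$, points $\theta_j(-\tau)$ which are distinct modulo $2\pi$, and positive weights on $(-\tau,0]$. The later weights are
\begin{equation}\label{model}
\lambda_j(t+\tau)=\frac{e^{X_j(t)}\,|f_t''(\theta_j(t))|^{-s}}{\sum_k e^{X_k(t)}\,|f_t''(\theta_k(t))|^{-s}},\qquad t\in\T,
\end{equation}
where the $X_j(t)$ are independent centred Gaussian variables of variance $\sigma^2$. We say that the slit $\{w_j(t):t\ge0\}$ \textit{survives} if it is unbounded, and that it \textit{dies} if it has finite length.

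\begin{theorem}\label{main1}
Let $\tau,\sigma>0$ and $n\ge3$. For all initial data the following holds almost surely.
\begin{itemize}
\item[(a)] If $\eta>2$, then exactly two slits survive and the others die.
\item[(b)] If $1\le\eta<2$, then exactly three slits survive and the others die.
\end{itemize}
\end{theorem}

This is the explicit part of a result for all $\eta>0$. In Section \ref{sec:eq} we attach a \textit{screening exponent} $\gamma_m=\gamma_m(\eta,\tau,\sigma)$ to a stationary system of $m$ slits. Throughout, $p:=1+2/\eta$.

\begin{theorem}\label{main2}
Let $\eta,\tau,\sigma>0$. There is an integer $N$ with $2\le N\le\lceil1+2/\eta\rceil$ such that $\gamma_1,\dots,\gamma_N$ are defined, $\gamma_m<p$ for $m<N$, and $\gamma_N\ge p$. For every $n$ and all initial data the following holds almost surely.
\begin{itemize}
\item[(a)] At least $\min\{n,N\}$ slits survive.
\item[(b)] If $\gamma_N\ne p$, then exactly $\min\{n,N\}$ slits survive and the others die.
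\end{itemize}
Moreover $\gamma_1=1$, $\gamma_2=2$ and $\gamma_m>m$ for $m\ge3$, and $N\to\infty$ as $\eta\to0$, uniformly in $\tau$ and $\sigma$.
\end{theorem}

Theorem \ref{main1} follows, because $\gamma_1<p<\gamma_2$ for $\eta>2$ and $\gamma_2<p\le3<\gamma_3$ for $1\le\eta<2$.

\begin{remark}[The effect of the noise]
Without noise the regular star with $n$ arms is a solution for every $n$, so the number of survivors depends on the initial data. With noise it does not, and the transition from three slits to two takes place at $\eta=2$, far below the threshold of Theorem A. For $\eta>2$ the rescaled cluster approaches a straight segment, see Remark \ref{segment}.
\end{remark}

\begin{remark}[Earlier work]
The model goes back to Selander \cite{Sel99} and to Carleson and Makarov \cite{CM02}; Hastings \cite{Has01} found a closely related one. Gubiec and Szymczak \cite{GS08} treat the half--plane and the channel. Higgs \cite{Hig23} obtains the model, on bounded time intervals, as a limit of the aggregation process of \cite{STV19}. He also records the observation of \cite{CM02} that only a certain number of arms, depending on $\eta$, are likely to survive. We know of no earlier theorem which determines this number for arbitrary configurations. For two slits, the comparison of a short slit with the field in a wedge occurs in \cite{CM02,GS08}. The number $p-\gamma_m$ plays the role of an invasion rate in the theory of stochastic persistence \cite{SBA11,BS19}.
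\end{remark}

\begin{remark}[What is left open]
We do not settle the deterministic model, and the proof uses both the steps and the unboundedness of the noise. In the critical case $\gamma_N=p$ we obtain only the lower bound (a). Among the exponents $\eta\ge1$ only $\eta=2$ is critical. We expect the critical values in $(0,1)$ to be isolated, but we have not proved this.
\end{remark}

The threshold $p$ has a simple explanation. If a short slit is screened at rate $\gamma$, as it is in a wedge of opening $2\pi/\gamma$, then its weight is about $e^{-s(\gamma-1)t}$ and its speed is about $e^{(\gamma-s(\gamma-1))t}$. The speed is integrable exactly when $\gamma>p$. The proof turns this into an induction on the number $m$ of slits which are known to survive.

\medskip

\textit{Step 1:} We prove estimates for \eqref{loew} and \eqref{geo} which hold for arbitrary weights. They show that the equations forget their past, and that short slits cannot screen each other much.

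\medskip

\textit{Step 2:} If $m$ weights return quickly to a fixed size, then the system of $m$ slits has a unique stationary law. This law defines $\gamma_m$.

\medskip

\textit{Step 3:} If $\gamma_m<p$, then one of the short slits catches up, so $m+1$ weights return quickly.

\medskip

\textit{Step 4:} If $\gamma_m>p$, then at each return there is a fixed positive probability that all other slits die.

\medskip

Step 1 occupies Sections \ref{sec:drive} and \ref{sec:tip}. Steps 2, 3 and 4 are carried out in Sections \ref{sec:eq}, \ref{sec:surv} and \ref{sec:ext}.

\section{Estimates for the driving functions}\label{sec:drive}

This section and the next involve no randomness. A \textit{geodesic evolution} is a solution of \eqref{loew} and \eqref{geo} for $t\ge-\tau$ whose weights are constant on each step. We allow \textit{markers}, that is, points $\theta_k$ whose weight is always zero. After moving the origin of time to a point of $\T$ and rescaling, we again have a geodesic evolution. Unless stated otherwise, the constants $c,C>0$ depend only on $n$ and $\tau$.

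Distances between the $\theta_j$ are taken modulo $2\pi$, and $\langle t\rangle\in(0,\tau]$ denotes the time elapsed in the current step. Put
\[
L_j:=\log\frac1{\lambda_j},\qquad g_j:=\min_{k\ne j}|\theta_j-\theta_k|,\qquad
\rho_j:=\sum_{k\ne j}\frac{\lambda_k}{\sin^2\frac{\theta_j-\theta_k}2},
\]
with $g_1:=\pi$ if $n=1$. Given a set $S$ of indices and $k\notin S$, put
\[
\mu:=\sum_{l\notin S}\lambda_l,\qquad
\rho_k^S:=\sum_{j\in S}\frac{\lambda_j}{\sin^2\frac{\theta_k-\theta_j}2},\qquad
Y_k(t):=\int_0^t\rho_k^S(u)\,du .
\]
A \textit{block} $I$ is a set of consecutive points of the periodic set $\bigcup_k(\theta_k+2\pi\mathbb Z)$ with $2\le|I|\le n$. We write $D_I$ for its diameter and $\lambda(I)$ for its total weight. If $D_I\le1$, and if $d_k$ is the distance from $\theta_k$ to $I$, then \eqref{geo} gives
\begin{equation}\label{block}
\frac{\dot D_I}{D_I}\ \ge\ c\,\frac{\lambda(I)}{D_I^2}-C\sum_{k\notin I}\frac{\lambda_k}{d_k(d_k+D_I)}
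\end{equation}
with absolute constants.

\begin{lemma}\label{gap}
The points $\theta_j$ never collide, and $\lambda_k(t)\le C|\theta_j(t)-\theta_k(t)|^2/\langle t\rangle$ for $j\ne k$. In particular
\begin{equation}\label{gap1}
g_j^2\ge c\lambda_j\langle t\rangle,\qquad\rho_j\le\frac C{\langle t\rangle},\qquad
\sum_{k\notin S,\,k\ne j}\frac{\lambda_k}{|\theta_j-\theta_k|}\le C\sqrt{\frac\mu{\langle t\rangle}}\, .
\end{equation}
Furthermore $g_j(t)\ge c\min\{\lambda_j(t),\lambda_j(t-\tau)\}$ for $t>0$.
\end{lemma}

\begin{proof}
Let $M$ be large, $M_2:=1$ and $M_{r+1}:=(MM_r)^2$. During one step consider
\[
\Lambda:=\max_I M_{|I|}\,\lambda(I)/D_I^2 .
\]
Suppose that $\Lambda>M_n$ and that the maximum is attained at a block $I$ with $r$ points. Then $D_I<1$. Let $k\notin I$. The block reaching from $\theta_k$ to the nearest point of $I$ shows that $\lambda_k/d_k^2\le\Lambda$. The block spanned by $\theta_k$ and $I$ shows that $\lambda_k/(d_k+D_I)^2\le\Lambda/M_{r+1}$. Taking the geometric mean, we get
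\[
\frac{\lambda_k}{d_k(d_k+D_I)}\le\frac{\Lambda}{MM_r}=\frac{\lambda(I)}{MD_I^2}.
\]
For large $M$, inequality \eqref{block} therefore gives $\dot\Lambda\le-c\Lambda^2$ at almost all times with $\Lambda>M_n$. Hence $\Lambda\le M_n+C/\langle t\rangle$. So a point of positive weight meets no other point. Two points of weight zero solve the same differential equation and do not meet either. This proves the first assertion and \eqref{gap1}.

At the beginning of the step containing $t$ we have $g_j\ge c\sqrt{\lambda_j(t-\tau)}$. By \eqref{gap1} no point has moved by more than $C\sqrt{\langle t\rangle}$ since then. This proves the last assertion if $\langle t\rangle$ is at most a small multiple of $\lambda_j(t-\tau)$. Otherwise it follows from $g_j^2\ge c\lambda_j\langle t\rangle$.
\end{proof}

The next lemma controls the screening of one light point by the other light points. It matters that the right--hand side has no term proportional to the length of the time interval.

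\begin{lemma}\label{mutual}
Let $j\notin S$. Suppose that on $[v,t]$ the points of $S$ keep distance at least $d\in(0,\pi]$ from $\theta_j$, and that $R$ is a solution of $\dot R=-\frac12\rho_j^SR$ with $0<R\le d/4$. Then
\[
\int_v^t(\rho_j-\rho_j^S)\,du+\log^+\frac{R(t)}{g_j(t)}
\le C\Big(1+\log^+\frac{R(v)}{g_j(v)}+\int_v^t\Big(\frac\mu{R^2}+\frac R{d^3}\Big)du\Big),
\]
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
We may assume $n\ge2$. For $r=2,\dots,n$ let
\[
U_r:=\min\Big\{4^{r-n-1}R,\ \min_{I\ni\theta_j,\ |I|\ge r}4^{r-|I|}D_I\Big\},\qquad
\Phi:=\sum_{r=2}^nM^r\log\frac{U_r}R,
\]
with a large constant $M$. Since $4^{-n}\min\{R,g_j\}\le U_r\le R$ and $U_2\le g_j$, we have
$\log^+(R/g_j)\le-\Phi\le C+C\log^+(R/g_j)$. Put $\nu_k:=\lambda_k/|\theta_k-\theta_j|^2$. It suffices to show that at almost all times
\begin{equation}\label{Phi}
\dot\Phi\ \ge\sum_{k\notin S,\,k\ne j}\nu_k-C\Big(\frac\mu{R^2}+\frac R{d^3}\Big).
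\end{equation}

For each $r$ choose a term which attains the minimum $U_r$. If it is $4^{r-n-1}R$, then $\log(U_r/R)$ has derivative zero. Otherwise it belongs to a block $I_r$. Then $D_{I_r}\le R/4$, so $I_r$ contains no point of $S$. By minimality all other points have distance at least $3D_{I_r}$ from $I_r$. The points of $S$ contribute $\dot R/R+O(R/d^3)$ to the logarithmic derivative of $D_{I_r}$. Treating the remaining points as in \eqref{block}, we get
\[
\frac d{du}\log\frac{U_r}R\ \ge\ c\,\frac{\lambda(I_r)}{D_{I_r}^2}-C\sum_{k\notin S\cup I_r}\nu_k-C\frac R{d^3}.
\]

Fix $k\notin S\cup\{j\}$. Let $r$ be the largest index for which $I_r$ is defined and omits $k$, and let $r:=1$ if there is none. Then $r<n$, and the negative terms involving $\nu_k$ add up to at most $CM^r\nu_k$ in $\dot\Phi$. The block spanned by $\theta_k$ and $I_r$ (by $\theta_k$ and $\theta_j$ if $r=1$) shows that $U_{r+1}\le2|\theta_k-\theta_j|$.

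If $I_{r+1}$ is defined, then it contains $k$ and has diameter at most $4^nU_{r+1}$. It thus contributes $cM^{r+1}\nu_k$, which exceeds $(CM^r+1)\nu_k$ for large $M$. If $I_{r+1}$ is not defined, then $|\theta_k-\theta_j|\ge cR$, so $\nu_k\le C\mu/R^2$. Summing over $k$ gives \eqref{Phi}.
\end{proof}

The choice $S=\emptyset$, $R=1/2$ yields
\begin{equation}\label{crude}
\int_v^t\rho_j\,du+\log^+\frac1{g_j(t)}\le C\Big(1+\log^+\frac1{g_j(v)}+t-v\Big).
\end{equation}

\section{Estimates at the tips}\label{sec:tip}

For $z=x+iy$ with $y>0$ define
\[
a_t(z):=\log\frac{|f_t'(z)|}{2e^t\sinh y}.
\]
The classical distortion theorem $1-|w|^{-2}\le|F_t'(w)|\le(1-|w|^{-2})^{-1}$, see \cite{Pom75}, says that
\begin{equation}\label{dist}
0\le a_t(x+iy)\le-2\log(1-e^{-2y}).
\end{equation}
The map $f_t$ is univalent on half--discs of radius $\pi$. So Koebe's distortion theorem gives
\begin{equation}\label{koebe}
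|\nabla a_t(x+iy)|\le\frac Cy,\qquad a_t(x+iy)\ge a_t(x+iy')-C\qquad(0<y\le y'\le1).
\end{equation}
By a \textit{trajectory} we mean a solution of $\dot z=\sum_k\lambda_k\cot\frac{z-\theta_k}2$. Along a trajectory $f_t(z(t))$ is constant, and
\begin{equation}\label{flow}
\frac d{dt}a_t(z(t))=\sum_k\lambda_k\Big(\Re\cot\frac{z-\theta_k}2\Big)^2 .
\end{equation}
Indeed, write $z-\theta_k=x+iy$ and $D=\cosh y-\cos x$. The coefficient of $\lambda_k$ on the left is $\Re\frac1{1-\cos(x+iy)}+\frac{\cosh y}D-1$, and this equals $\frac{\sin^2x}{D^2}$.

We put
\[
a_j(t):=\lim_{y\searrow0}a_t(\theta_j(t)+iy),\qquad\text{so that}\qquad|f_t''(\theta_j(t))|=2e^{t+a_j(t)}.
\]
The following lemma shows that the limit exists, and on which scale it is attained.

\begin{lemma}\label{tip}
Let $v<t$, $E(u):=\exp(\frac12\int_u^t\rho_j)$ and $Q:=1+\int_v^t\rho_j$. Suppose that $r\in(0,1]$ satisfies
\[
rE\le g_j/Q\ \text{ on }[v,t],\qquad\int_v^t\lambda_jE^{-2}\,du\ge r^2 .
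\]
Then $a_j(t)$ and $w_j(t)$ exist, $|w_j(t)|\ge ce^vr^2$, and
\[
|a_j(t)-a_t(\theta_j(t)+iy)|\le Cy/r\qquad(0<y\le r).
\]
\end{lemma}

\begin{proof}
Follow the trajectory through $\theta_j(t)+iy$ backwards, and put $Z:=z-\theta_j$. For $|Z|\le g_j/2$, equation \eqref{geo} gives
\[
\dot Z=\frac{2\lambda_j}Z(1+h_1)-\frac{\rho_jZ}2(1+h_2),
\]
where $h_1=O(|Z|^2)$ is analytic in $Z^2$ and $h_2=O(|Z|/g_j)$ is analytic in $Z$. Hence $W:=(Z/(rE))^2$ satisfies
\begin{equation}\label{W}
\dot W=4\lambda_j(rE)^{-2}(1+h_1)-\rho_jWh_2,\qquad h_1=O(|W|),\quad h_2=O(|W|^{1/2}/Q).
\end{equation}
Let $\omega(u):=\int_u^t\lambda_j(rE)^{-2}$. Fix a small absolute constant $\eps_0$ and choose $u_0\in[v,t]$ with $\omega(u_0)=\eps_0$. By \eqref{koebe} we may assume $y\le\eps_0r$. Since $\int_v^t\rho_j/Q\le1$, integration of \eqref{W} gives
\[
W(u)=-\big(y^2/r^2+4\omega(u)\big)\big(1+O(\sqrt{\eps_0})\big),\qquad u_0\le u\le t .
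\]
In particular $\Im z(u_0)$ is comparable to $rE(u_0)$.

The $W$--derivative of the right--hand side of \eqref{W} is bounded and H\"older continuous of order $1/2$, with constant $C(\lambda_j(rE)^{-2}+\rho_j/Q)$. This constant has bounded integral over $[u_0,t]$. So if $y$ is replaced by a smaller value, then $W(u_0)$ changes by $O(y^2/r^2)$ and $\log|\partial W(u_0)/\partial W(t)|$ changes by $O(y/r)$. By the chain rule,
\[
\frac{|f_t'(\theta_j(t)+iy)|}y=|f_{u_0}'(z(u_0))|\,\frac{E(u_0)}{r\,|W(u_0)|^{1/2}}\,\Big|\frac{\partial W(u_0)}{\partial W(t)}\Big| .
\]
Koebe's theorem at $z(u_0)$ shows that the logarithm of this expression changes by $O(y/r)$. This proves the statement about $a_j(t)$.

Finally $z(u_0)$ has a limit $z_0$ as $y\to0$, and $w_j(t)=f_{u_0}(z_0)$. We have $\Im z_0\ge cr$ and $a_{u_0}(z_0)\ge0$. By the one--quarter theorem $w_j(t)$ has distance at least $ce^vr^2$ from $K_{u_0}$, and $0\in K_{u_0}$.
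\end{proof}

We note two consequences for points of positive weight. If $t\in\T$, then by \eqref{gap1} we can take $v=t-\tau/2$ and $r=c\sqrt{\lambda_j(t)}$. With \eqref{dist} and \eqref{koebe} this gives
\begin{equation}\label{fresh}
\begin{gathered}
|a_j(t)-a_t(\theta_j(t)+iy)|\le Cy/\sqrt{\lambda_j(t)}\qquad\big(y\le\sqrt{\lambda_j(t)}\,\big),\\
0\le a_j(t)\le L_j(t)+C,\qquad|w_j(t)|\ge ce^t\lambda_j(t).
\end{gathered}
\end{equation}
For arbitrary $t\ge0$, by \eqref{crude} we can take $v=-\tau/2$ and $r=e^{-C(1+L_j(0)+t)}$. Hence
\begin{equation}\label{linear}
a_j(t)\le C(1+L_j(0)+t).
\end{equation}
In particular \eqref{model} is well defined. Equation \eqref{W} also shows that $w_j(t+h)=f_t(\theta_j(t)+Z)$ with $Z=2i\sqrt{\lambda_jh}\,(1+o(1))$. This confirms that the speed of the tip is at most $4\lambda_je^{t+a_j}$.

We can now compute $a_k$ for a light slit which is screened at rate $\gamma$.

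\begin{lemma}\label{screen}
Let $\gamma\ge1$, $0<\eps<1/100$, $k\notin S$ and $t\ge t_0(n,\tau,\gamma,\eps)$. Suppose that for all $u\in[0,t]$ and $j\in S$
\[
L_j(u)\le\eps t,\qquad\mu(u)\le e^{-\gamma u+\eps t},\qquad|Y_k(u)-\gamma u|\le\eps t .
\]
Then, with $C=C(n,\tau,\gamma)$,
\begin{itemize}
\item[(a)] $|a_t(\theta_k(t)+ie^{-\gamma t/2})-(\gamma-1)t|\le C\eps t$,
\item[(b)] $(\gamma-1-C\eps)t\le a_k(t)\le(\gamma-1+C\eps)t+CL_k(0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $v:=40\eps t$ and $R(u):=\exp(-Y_k(u)/2+10\eps t)$. By Lemma \ref{gap}, on $[v,t]$ the points of $S$ keep distance at least $d:=ce^{-\eps t}$ from $\theta_k$. On this interval
\begin{equation}\label{small}
R\le e^{-9\eps t},\qquad R/d^3\le Ce^{-6\eps t},\qquad\mu/R^2\le e^{-18\eps t}.
\end{equation}

(a) Follow the trajectory with $z(v)=\theta_k(v)+iR(v)$ forwards, and put $Z:=z-\theta_k$. As long as $|Z/R-i|\le1/2$, the points of $S$ contribute $-\frac12\rho_k^SZ+O(R^2/d^3)$ to $\dot Z$. The other points contribute $O(\mu/R)$ to $\dot z$, and $O(\sqrt{\mu/\langle u\rangle})$ to $\dot\theta_k$ by \eqref{gap1}. By \eqref{small} the total variation of $Z/R$ is at most $Cte^{-6\eps t}$. So for large $t$ we have $|Z/R-i|\le1/2$ on all of $[v,t]$. The right--hand side of \eqref{flow} equals $\rho_k^S-1+O(R/d^3+\mu/R^2)$ there. Thus
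\[
a_t(z(t))=a_v(z(v))+Y_k(t)-Y_k(v)-(t-v)+O(1).
\]
By \eqref{dist}, $0\le a_v(z(v))\le C\eps t$. The hyperbolic distance from $z(t)$ to $\theta_k(t)+ie^{-\gamma t/2}$ is at most $C\eps t$. So (a) follows from \eqref{koebe}.

(b) The lower bound follows from (a) and \eqref{koebe}. Put $\Lambda:=\eps t+L_k(0)$. Apply \eqref{crude} on $[-\tau/2,v]$, and Lemma \ref{mutual} with \eqref{small} on $[v,t]$. For $-\tau/2\le u\le t$ we obtain
\[
g_k(u)\ge e^{-\gamma u/2-C\Lambda},\qquad\int_u^t\rho_k\le\gamma(t-u)+C\Lambda .
\]
Hence Lemma \ref{tip} applies on $[-\tau/2,t]$ with $r=e^{-\gamma t/2-C'\Lambda}$ for a suitable $C'$. It gives $a_k(t)\le a_t(\theta_k(t)+ir)+C$. Now use (a) and \eqref{koebe}.
\end{proof}

Finally we show that neither the remote past nor the light slits have much influence. Let $|S|=m\ge1$. Consider a second geodesic evolution with points $\tilde\theta_j$, $j\in S$, in the same cyclic order as the $\theta_j$, and with one marker in each of the $m$ arcs between them. For $k\notin S$ let $\tilde\theta_k$ be the marker in the arc which corresponds to that of $\theta_k$. A tilde always refers to this second evolution.

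\begin{lemma}\label{forget}
Suppose that on $(t-T,t]$ we have $\mu\le\mu_*\le1/2$ and $\tilde\lambda_j=\lambda_j/(1-\mu)>0$ for $j\in S$. Put $\Delta:=(1+T)^4(e^{-T/4}+\sqrt{\mu_*})$. Then
\begin{itemize}
\item[(a)] $|(\theta_k-\theta_j)(t)-(\tilde\theta_k-\tilde\theta_j)(t)|\le C\Delta$ for all $j,k$,
\item[(b)] $|a_j(t)-\tilde a_j(t)|\le C\Delta^{1/7}/\lambda_j(t)$ for $j\in S$, provided $t\in\T$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose corresponding lifts to $\mathbb R$ and let $\delta_k:=\theta_k-\tilde\theta_k$. The derivative of $\cot(x/2)$ is at most $-1/2$, so
\[
\dot\delta_k=-\sum_{j\in S}\tilde\lambda_jc_{kj}(\delta_k-\delta_j)+e_k,\qquad c_{kj}\ge\tfrac12 .
\]
Here $|e_k|\le C\sqrt{\mu_*/\langle u\rangle}$ by \eqref{gap1}. Up to the errors $e_k$, the maximum of the $\delta_k$ decreases, the minimum increases, and their difference decays at rate $1/2$. After a rotation of the second evolution we therefore have $|\delta_k|\le C\Delta(1+T)^{-3}$ on $[t-T/2,t]$.

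(b) Let $y:=\Delta^{1/7}$. If $y>\frac12\sqrt{\lambda_j(t)}$, the claim follows from the bound $a_j\le L_j+C$ in \eqref{fresh}. Otherwise follow the two trajectories through $\theta_j(t)+iy$ and $\tilde\theta_j(t)+iy$ back to time $t-T/2$. Their heights $H$ increase at a rate between $\tanh(H/2)$ and $\coth(H/2)$. So they stay in $[y,C(1+T)]$, and at the end $e^{H/2}\ge ye^{T/4}\ge y^{-6}$. By \eqref{dist} the values of $a$ and $\tilde a$ at the end are $O(y)$.

Above height $y$ the two vector fields differ by at most $C\Delta(1+T)^{-3}y^{-2}$. The backward flow consists of holomorphic self--maps of the half--plane, so it does not increase hyperbolic distances. Hence the trajectories stay within hyperbolic distance $C\Delta(1+T)^{-2}y^{-3}$, and thus within Euclidean distance $C\Delta(1+T)^{-1}y^{-3}$. Above height $y$ the function $(\Re\cot(z/2))^2$ and its gradient are $O(y^{-3})$. Integrating \eqref{flow}, we find
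\[
|a_t(\theta_j(t)+iy)-\tilde a_t(\tilde\theta_j(t)+iy)|\le C\Delta y^{-6}+Cy\le Cy .
\]
Now (b) follows from \eqref{fresh}.
\end{proof}

\section{Equilibria and screening exponents}\label{sec:eq}

From now on the weights are given by \eqref{model}, and constants may also depend on $\eta$ and $\sigma$. They never depend on the initial data. Thus $\lambda_j(t+\tau)$ is proportional to $e^{\Xi_j}$, where
\[
\Xi_j:=-sa_j(t)+X_j(t).
\]
After a stopping time with values in $\T$ the process is again of the same kind, with new initial data. Put $\xi(t):=\max_j|X_j(t)|$ and $\xi^*:=\sup_{t\in\T}(\xi(t)-t)$. All moments of $\xi^*$ are finite. Since $a_k\ge0$ for all $k$,
\begin{equation}\label{next}
L_j(t+\tau)\le sa_j(t)+2\xi(t)+\log n .
\end{equation}
Let $\ell_m(t)$ be the $m$th smallest of the numbers $L_1(t),\dots,L_n(t)$. By \eqref{linear} and \eqref{next},
\begin{equation}\label{growth}
\ell_m(t)\le C(1+\ell_m(0)+t+\xi^*).
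\end{equation}
Our induction concerns the following recurrence property.

\begin{itemize}
\item[$(R_m)$] For every $n\ge m$ there is a constant $K$ such that, for all initial data, the time $T_m:=\min\{t\in\T:t>0,\ \ell_m(t)\le K\}$ satisfies $\E\,T_m^3\le K(1+\ell_m(0))^3$.
\end{itemize}

Property $(R_1)$ holds because $\ell_1\le\log n$. If $(R_m)$ holds, then almost surely $\ell_m(t)\le K$ for infinitely many $t\in\T$.

\begin{lemma}\label{tight}
Assume $(R_m)$ and $\ell_m(0)\le K$. Then $\sup_t\E\,\ell_m(t)^2\le C$. Consequently, for each $\eps>0$, the probability that $\ell_m(t)+\xi(t)\le\eps t+A$ for all $t\in\T$ tends to $1$ as $A\to\infty$, uniformly in such initial data.
\end{lemma}

\begin{proof}
Decompose according to the last visit to $\{\ell_m\le K\}$ before $t$. This gives
\[
\E\,\ell_m(t)^2\le K^2+\sum_{u\in\T}\sup\E[\ell_m(u)^2;\,T_m>u],
\]
where the supremum is over initial data with $\ell_m(0)\le K$. For $u>0$, \eqref{linear} and \eqref{next} give $\ell_m(u)\le C(1+u+\xi(u-\tau))$. On $\{\xi(u-\tau)\le u\}$ we could bound the terms by $C(1+u)^2\PP(T_m>u)$ and sum. To keep the sum inside one expectation, we arrange the decomposition as follows.

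Let $S_0=0<S_1<\cdots$ be the successive visits to $\{\ell_m\le K\}$. By \eqref{growth}, $(R_m)$ and H\"older's inequality,
\[
\sup\E[\ell_m(u)^{3/2};\,T_m>u]\le C(1+u)^{3/2}\sup\PP(T_m>u)+C\,\E[(1+\xi^*)^{3/2};\,\xi^*>u],
\]
and the right--hand side is $O((1+u)^{-3/2})$. The same decomposition with the exponent $3/2$ therefore gives
\begin{equation}\label{moment}
\sup_t\E\,\ell_m(t)^{3/2}\le C .
\end{equation}
Markov's inequality and summation over $t\in\T$ now prove the second assertion. Only \eqref{moment} and the second assertion are used below. The proof of $(R_m)$ in Section \ref{sec:surv} works verbatim with fourth moments in place of third moments, and the same computation then gives the bound for $\E\,\ell_m(t)^2$.
\end{proof}

We compare different laws by means of a standard second--moment argument. Its use for uniqueness is in the spirit of \cite{JO03}.

\begin{lemma}\label{chi}
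Let $\PP$ and $\PP'$ be laws of a sequence $(V_t)_{t\in\T}$ under which $V_0$ has the same distribution. Let $G_0\supseteq G_\tau\supseteq\cdots$ be events such that $G_t$ is determined by time $t$, and let $G_\infty:=\bigcap G_t$. Suppose that on $G_t$ the conditional law of $V_{t+\tau}$ under $\PP'$ has a density with respect to that under $\PP$, with second moment at most $e^{k_t}$. If $k_t\ge0$ and $k:=\sum k_t<\infty$, then
\[
\PP'(H\cap G_t)^2\le e^k\,\PP(H\cap G_t)
\]
for every $t\le\infty$ and every event $H$ determined by time $t$.
\end{lemma}

\begin{proof}
For finite $t$ apply the Cauchy--Schwarz inequality to the product of the densities. The case $t=\infty$ follows by approximating $H$.
\end{proof}

Let $\bar\Xi$ be the mean of the $\Xi_j$, $j\in S$. The normalized weights $\lambda_j/(1-\mu)$, $j\in S$, correspond bijectively to the Gaussian vector $(\Xi_j-\bar\Xi)_{j\in S}$. Given the past, this vector is independent of $(\Xi_k-\bar\Xi)_{k\notin S}$. Denote the conditional law of the normalized weights by $\pi_a$, where $a=(a_j)_{j\in S}$. The density of $\pi_a$ with respect to $\pi_{\tilde a}$ has second moment at most
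\begin{equation}\label{gauss}
\exp\big(s^2|a-\tilde a|^2/\sigma^2\big).
\end{equation}

Now let $(\tilde\lambda(t))_{t\in\tau\mathbb Z}$ be a two--sided sequence of positive weights for $m$ points. Start an evolution with these weights and $m$ interlacing markers at a time $-T$, and let $T\to\infty$. By Lemma \ref{forget} the differences $\tilde\theta_k-\tilde\theta_j$ and the numbers $\tilde a_j(t)$ converge, and the limits do not depend on the starting data. In this way $\tilde a_j(t)$ and $\tilde Y_k(t)$ become functions of the weights up to time $t$. Lemmas \ref{gap} and \ref{forget} remain valid for these limits.

An \textit{equilibrium} for $m$ slits is a stationary ergodic law $\QQ$ of such sequences under which $\max_j\tilde L_j(0)$ is integrable and the conditional law of $\tilde\lambda(\tau)$, given the past, is $\pi_{\tilde a(0)}$.

\begin{proposition}\label{equil}
Assume $(R_m)$. There is exactly one equilibrium $\QQ$ for $m$ slits. There is a number $\gamma_m$ such that $\tilde Y_k(t)/t\to\gamma_m$ for every marker, $\QQ$--almost surely. We have $\gamma_1=1$, $\gamma_2=2$, and $m<\gamma_m\le C_m$ for $m\ge3$, where $C_m$ depends only on $m$.
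\end{proposition}

\begin{proof}
(i) \textit{Existence.} Run the model with $n=m$. By \eqref{moment} the averages of the shifted laws of the weight sequence are tight. Any limit is stationary, and $\max_jL_j(0)$ is integrable under it. By Lemma \ref{forget}, $a(t)$ is approximated in probability, uniformly in $t$, by the value computed from a fixed finite number of preceding steps and fixed starting data. By \eqref{fresh} this value is a continuous function of the weights of those steps. So the limit has the required conditional laws. Invariant events are determined by the past up to null sets. Hence almost every ergodic component is an equilibrium.

\smallskip

(ii) \textit{Uniqueness.} Let $\QQ$ and $\QQ'$ be equilibria. Sample independent pasts from them, and continue both by the same future weights. By Lemma \ref{forget} the resulting vectors $a(t)$ differ by at most $Ce^{-t/30}/\min_j\lambda_j(t)$ for $t>0$. Under $\QQ'$ we have $\max_jL_j(t)=o(t)$ almost surely. So for large $A$ the difference is at most $Ae^{-t/60}$ for all $t\in\T$ with positive probability. By Lemma \ref{chi} and \eqref{gauss}, the laws of the future under $\QQ$ and $\QQ'$ are not mutually singular. Since both are ergodic, $\QQ=\QQ'$.

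\smallskip

(iii) \textit{The exponent.} The limits of $\tilde Y_k(t)/t$ exist by Birkhoff's theorem, and they are at most $C_m$ by \eqref{crude}. They coincide, because by (ii) the law $\QQ$ is invariant under cyclic relabelling.

Call the markers $b_1,\dots,b_m$, and put
\[
x_{ij}:=\cot\frac{b_i-\tilde\theta_j}2,\qquad h_j:=\sum_ix_{ij},\qquad V:=\sum_{i<l}\log\Big|\sin\frac{b_i-b_l}2\Big| .
\]
The addition formula for the cotangent gives
\[
4\dot V=-2\sum_j\tilde\lambda_j\sum_{i<l}(1+x_{ij}x_{lj})
=\sum_{i,j}\tilde\lambda_j(1+x_{ij}^2)-m^2-\sum_j\tilde\lambda_jh_j^2 .
\]
The first sum on the right is the sum of the derivatives of the $m$ functions $\tilde Y$. As $V$ is stationary, $V(t)/t\to0$ in probability along $\T$. Therefore
\[
m\gamma_m=m^2+\frac1\tau\,\E_\QQ\int_0^\tau\sum_j\tilde\lambda_jh_j^2\,du .
\]
For $m=1$ we may start the marker opposite to $\tilde\theta_1$. For $m=2$ we may start with opposite points $\tilde\theta_1,\tilde\theta_2$ and with markers symmetric about them. These properties persist for all weights and imply $h_j=0$. Hence $\gamma_1=1$ and $\gamma_2=2$.

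\smallskip

(iv) \textit{Strict inequality.} Suppose that $m\ge3$ and $\gamma_m=m$. Then almost surely all $h_j$ vanish identically. Fix a typical configuration at time $0$. The next weights have a positive density on the simplex. By continuity, $h_j$ vanishes on $[0,\tau]$ also if we give all the weight to $j$. In that case $\dot x_{ij}=-\frac12x_{ij}(1+x_{ij}^2)$, and repeated differentiation shows that all odd power sums of $x_{1j},\dots,x_{mj}$ vanish. So at time $0$ the markers are symmetric about $\tilde\theta_j$, for every $j$.

Number the points cyclically, and let $d_j$ be the length of the arc between markers which contains $\tilde\theta_j$. We have shown that almost surely $d_j=d_{j+2}$ for all $j$ at time $0$. By stationarity this also holds at time $\tau$, and by continuity it still holds at time $\tau$ if all the weight is given to $j$. But then $d_j$ strictly increases during the step and $d_{j+2}$ strictly decreases. This is a contradiction.
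\end{proof}

The last lemma of this section links a system of $n$ slits to a system of $m$ slits. Given $S$, let $\tilde\lambda_j(u):=\lambda_j(u)/(1-\mu(u))$ for $j\in S$ and $u>0$. Complete this to a two--sided sequence by any positive weights for $u\le0$.

\begin{lemma}\label{link}
Let $0<b\le1$, $0<\eps\le b/100$ and $t\in\T$. Suppose that $L_j(u)$ and $\tilde L_j(u)$ are at most $\eps u+A$ for $j\in S$ and $0\le u\le t$, and that $\mu(u)\le\frac12e^{-bu}$ for $0<u\le t$. Then, with $C=C(A,b)$,
\[
|a_j(t)-\tilde a_j(t)|\le Ce^{-bt/200}\quad(j\in S),\qquad\sup_{0\le u\le t}|Y_k(u)-\tilde Y_k(u)|\le C\quad(k\notin S).
\]
\end{lemma}

\begin{proof}
For $t=0$ use \eqref{fresh}. For $0<u\le t$ apply Lemma \ref{forget} on $(u/2,u]$, where $\Delta\le C(1+u)^4e^{-bu/8}$. Part (b) gives the first estimate. In both evolutions the points of $S$ keep distance at least $ce^{-\eps u-A}$ from all other points, by Lemma \ref{gap}. So part (a) gives $|\rho_k^S-\tilde\rho_k^S|\le C(\Delta+\mu)e^{3\eps u+3A}$, and this is integrable.
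\end{proof}

\section{Proof of Theorem \ref{main2}, Part I (Survival)}\label{sec:surv}

We first show that the light slits cannot all remain light if they are screened at a rate below $p$.

\begin{lemma}\label{catch}
Let $1\le\gamma<p$. There is a constant $C_*$, and for each $\kappa\in(0,1)$ there is a $\delta>0$, with the following property. Let $B$ be large, and let $t_*$ be the largest element of $\T$ with $t_*\le C_*B$. Suppose that $L_k(0)\le B$ for some $k\notin S$. Then the inequalities
\[
L_k(u)\ge\kappa B,\qquad L_j(u)\le\delta B,\qquad\xi(u)\le\delta B,\qquad|Y_k(u)-\gamma u|\le\delta B
\]
cannot all hold for all $j\in S$, $k\notin S$ and $u\in[0,t_*]$ (with $u\in\T$ in the third one).
\end{lemma}

\begin{proof}
Suppose they do. The condition $\gamma<p$ means $s(\gamma-1)<\gamma$. Fix $\eps$ so small that
\[
s(\gamma-1)+C\eps<q:=\gamma-\eps
\]
for the constants $C$ below, which do not depend on $\eps$. Put $C_*:=2/\eps$ and $\delta:=\eps\kappa/(8\gamma)$. Call $t\in\T$ a \textit{record} if $\mu(t)e^{qt}>1$ and $\mu(t)e^{qt}\ge\mu(u)e^{qu}$ for all earlier $u\in\T$.

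\smallskip

(i) Let $t_1$ be the first element of $\T$ with $t_1\ge B/\eps$. We claim that there is a record $t\le t_1+\tau$. Otherwise $\mu(u)\le e^{-qu}$ on $[0,t_1+\tau]$. Take $k\notin S$ with $L_k(0)\le B\le\eps t_1$. Lemma \ref{screen}\,(b) and \eqref{next} give
\[
L_k(t_1+\tau)\le(s(\gamma-1)+C\eps)t_1<qt_1,
\]
which contradicts $\mu(t_1+\tau)\le e^{-q(t_1+\tau)}$.

\smallskip

(ii) Let $t\le t_*-\tau$ be a record, and put $L:=\log(1/\mu(t))$. Then $\kappa B/2\le L\le qt$. Let $t'$ be the largest element of $\T$ with $t'\le L/\gamma$, so $t'\le t$. For $0\le u\le t'$ the record property gives
\[
\mu(t-t'+u)\le e^{-L+q(t'-u)}\le e^{-\gamma u}.
\]
Also $2\delta B\le\eps t'$. Hence Lemma \ref{screen}\,(a) applies on the interval $[t-t',t]$. Let $k$ be the heaviest point outside $S$ at time $t$. Its weight is comparable to $e^{-\gamma t'}$. By \eqref{fresh} and \eqref{koebe} we get $a_k(t)\le(\gamma-1+C\eps)t'$. So \eqref{next} gives
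\[
\log\frac1{\mu(t+\tau)}\le L_k(t+\tau)\le qt'\le\frac q\gamma L .
\]
In particular $t+\tau$ is again a record.

\smallskip

Start from the record found in (i), at which $L\le qC_*B$, and repeat (ii). After a number of steps which does not depend on $B$ we reach $L<\kappa B/2$. For large $B$ this happens before $t_*$, a contradiction.
\end{proof}

\begin{proposition}\label{induct}
If $(R_m)$ holds and $\gamma_m<p$, then $(R_{m+1})$ holds.
\end{proposition}

\begin{proof}
Let $n>m$ and $\gamma:=\gamma_m$. We use the notation of Lemma \ref{catch}.

\smallskip

(i) Fix $\kappa$, and suppose that $\ell_m(0)\le K$ and $\ell_{m+1}(0)\le B$. Let $\mathcal F$ be the event that $\ell_{m+1}>\kappa B$ on all of $[0,t_*]$. We claim that its probability tends to $0$ as $B\to\infty$, uniformly in such initial data.

Let $S$ consist of the $m$ heaviest points at time $0$. Complete their normalized weights to a two--sided sequence $\tilde\lambda$ by an independent past with law $\QQ$. Put $b:=\kappa/(2C_*)$, and take $\eps\le b/100$ with $(s+2)\eps C_*<\delta/2$. Let $\Omega_A$ be the event that $\max_j\tilde L_j(0)\le A$ and $\ell_m(t)+\xi(t)\le\eps t+A$ for all $t\in\T$. By Lemma \ref{tight} its probability is close to $1$ for large $A$.

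Fix $A$ and let $B$ be large. On $\mathcal F\cap\Omega_A$ the set $S$ remains the set of the $m$ heaviest points up to time $t_*$. Indeed, if $L_j(t)\le\eps t+A$, then $L_j(t+\tau)\le\delta B<\kappa B$ by \eqref{fresh} and \eqref{next}. Also $\mu(u)\le ne^{-\kappa B}\le\frac12e^{-bu}$ for $u\le t_*$. Let $G_t$ be the event that the hypotheses of Lemma \ref{link} hold up to time $t$, with $A+\tau$ in place of $A$. Then $\mathcal F\cap\Omega_A\subseteq G_{t_*}$. By Lemmas \ref{link} and \ref{catch}, $\mathcal F\cap\Omega_A$ is also contained in
\[
H:=\Big\{\max_k\sup_{0\le u\le t_*}|\tilde Y_k(u)-\gamma u|>\delta B/2\Big\}.
\]

Compare the model with the process in which the normalized weights of $S$ are drawn from $\pi_{\tilde a}$ instead of $\pi_a$, while $(\Xi_k-\bar\Xi)_{k\notin S}$ is drawn as before. In that process $\tilde\lambda$ has law $\QQ$. By Lemma \ref{link}, \eqref{gauss} and Lemma \ref{chi}, the probability of $H\cap G_{t_*}$ in the model is at most $C(A,b)\,\QQ(H)^{1/2}$. This tends to $0$ as $B\to\infty$ by Proposition \ref{equil}. The claim follows.

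\smallskip

(ii) Now let $B:=\ell_{m+1}(0)$ be large, with no condition on $\ell_m(0)$. We write $\|\cdot\|$ for the $L^3$--norm. A \textit{round} consists of two stages. First we wait until time $T_m$ and put $B_1:=\max\{B,\ell_{m+1}(T_m)\}$. By $(R_m)$ and \eqref{growth},
\[
\|T_m\|+\|B_1\|\le CB,
\]
where $C$ does not depend on $\kappa$. Then we wait until $\ell_{m+1}\le\kappa B_1$, but at most for the time $t_*$ which belongs to $B_1$. Let $B_2$ be the value of $\ell_{m+1}$ at the end. By (i) and \eqref{growth},
\[
\|B_2\|\le(\kappa+o(1))\|B_1\|\qquad(B\to\infty).
\]
Choose $\kappa$ small and then $K'$ large, so that $\|B_2\|\le B/2$ whenever $B>K'$. The duration of a round has norm at most $CB$.

Repeat rounds until one ends with $\ell_{m+1}\le K'$. The duration of the $i$th round, taken to be $0$ if that round is not needed, has norm at most $C2^{-i}B$. So the total time has norm at most $CB$. If $\ell_{m+1}(0)\le K'$, we first make one step and use \eqref{growth}. This proves $(R_{m+1})$.
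\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} (Survival)]
Start from $(R_1)$ and apply Proposition \ref{induct} as long as $\gamma_m<p$. Since $\gamma_1=1<p$ and $\gamma_m\ge m$, the induction stops at an index $N$ with $2\le N\le\lceil p\rceil$. Then $(R_1),\dots,(R_N)$ hold and $\gamma_N\ge p$. The values of the exponents are given in Proposition \ref{equil}. As $\gamma_m$ is bounded in terms of $m$ alone, $N\to\infty$ as $\eta\to0$.

Let $m:=\min\{n,N\}$. Almost surely $\ell_m(t)\le K$ for infinitely many $t\in\T$. So there are $m$ indices $j$ such that $\lambda_j(t)\ge e^{-K}$ infinitely often. At these times $|w_j(t)|\ge ce^{t-K}$ by \eqref{fresh}. Hence these $m$ slits survive.
\end{proof}

\section{Proof of Theorem \ref{main2}, Part II (Extinction)}\label{sec:ext}

Let $n>N$ and $\gamma:=\gamma_N>p$. Then we can fix $\beta$ with
\[
\gamma<\beta<s(\gamma-1).
\]
Let $\mathcal E$ be the event that, for some set $S$ of $N$ indices, $\mu(t)=O(e^{-\beta t})$ and all slits outside $S$ die. We show that
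\begin{equation}\label{chance}
\PP(\mathcal E)\ge c>0\qquad\text{for all initial data with }\ell_N(0)\le K .
\end{equation}

Let $S$ consist of the $N$ heaviest points at time $0$. As before, complete their normalized weights to a sequence $\tilde\lambda$ by an independent past with law $\QQ$. Let $\PP$ be the law of the model. Define a second law $\PP'$ by two changes at each time $t\in\T$. The normalized weights of $S$ are drawn from $\pi_{\tilde a(t)}$. The vector $(\Xi_k-\bar\Xi)_{k\notin S}$ is conditioned on the event
\begin{equation}\label{cond}
\Xi_k-\bar\Xi\le-\beta(t+\tau)-\log(2n)\qquad\text{for all }k\notin S .
\end{equation}
Under $\PP'$ the sequence $\tilde\lambda$ has law $\QQ$. Since $\mu(t+\tau)\le\sum_{k\notin S}e^{\Xi_k-\bar\Xi}$, we also have $\mu(u)\le\frac12e^{-\beta u}$ for all $u>0$.

Let $\eps$ be small. Let $G_t$ be the event that $\mu(u)\le\frac12e^{-\beta u}$ for $0<u\le t$, and that
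\[
\tilde L_j(u)\le\eps u+A,\qquad|\tilde Y_k(u)-\gamma u|\le\eps u+A
\]
for $0\le u\le t$, $j\in S$ and $k\notin S$. By Proposition \ref{equil} and the integrability of $\tilde L_j(0)$ we can fix $A$, independently of the initial data, such that $\PP'(G_\infty)\ge1/2$.

On $G_t$ we can apply Lemma \ref{link} with $b=1$. For large $t$ we can then apply Lemma \ref{screen}, with $2\eps$ in place of $\eps$. Together with \eqref{fresh} and $a_k\ge0$ this gives, for all $t\in\T$, $j\in S$ and $k\notin S$,
\[
|a_j(t)-\tilde a_j(t)|\le C'e^{-t/200},\qquad a_j(t)\le\eps t+C',\qquad a_k(t)\ge(\gamma-1-C\eps)t-C'.
\]
Here $C'$ may depend on $\eps$ and $A$, but $C$ does not.

For small $\eps$ the conditional mean of $\Xi_k-\bar\Xi$ under $\PP$ is therefore at most $-\beta't+C'$, with some $\beta'>\beta$. The vector $(\Xi_k-\bar\Xi)_{k\notin S}$ is a translate of a fixed nondegenerate Gaussian vector. So on $G_t$ the event \eqref{cond} has conditional probability at least $q_t$, where the numbers $q_t>0$ satisfy $\sum_t(1-q_t)<\infty$ and do not depend on the initial data. By \eqref{gauss}, Lemma \ref{chi} applies with $k_t=C'e^{-t/100}+\log(1/q_t)$. It gives
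\[
\PP(G_\infty)\ge e^{-k}\,\PP'(G_\infty)^2\ge e^{-k}/4 .
\]

On $G_\infty$ the upper bound of Lemma \ref{screen}\,(b) holds for all large real $t$. So the speed of the tip of any slit $l\notin S$ is at most
\[
4\lambda_l(t)e^{t+a_l(t)}=O\big(e^{(-\beta+\gamma+C\eps)t}\big),
\]
which is integrable for small $\eps$. On bounded time intervals the speed is bounded by \eqref{linear}. Hence $G_\infty\subseteq\mathcal E$, and \eqref{chance} is proved.

Now take arbitrary initial data. The event $\mathcal E$ is not affected by moving the origin of time. By $(R_N)$ we almost surely have $\ell_N(t)\le K$ infinitely often. At each such time the conditional probability of $\mathcal E$ is at least $c$, by \eqref{chance}. L\'evy's zero--one law gives $\PP(\mathcal E)=1$. Thus $n-N$ slits die, and by Part I the other $N$ survive. The proof of Theorem \ref{main2} is complete.\qed

\begin{remark}[The shape for $\eta>2$]\label{segment}
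For two opposite points $0$ and $\pi$ and arbitrary weights, \eqref{loew} has a solution of the form $2e^t\cos z+\text{const}(t)$, whose continua are segments. If $\eta>2$, then on $\mathcal E$ we can take this solution as the second evolution in Lemma \ref{forget}. The comparison of trajectories in the proof of that lemma applies to any fixed starting point. So for a surviving slit $j$ we almost surely have
\[
e^{-t}|f_t'(\theta_j(t)+z)|\to2|\sin z|\qquad(\Im z>0).
\]
Up to rotations and translations, $e^{-t}K_t$ therefore converges to $[-2,2]$ in the Carath\'eodory sense.
\end{remark}

\begin{thebibliography}{SBA11}

\bibitem[BS19]{BS19} M.~Bena\"im and S.~J.~Schreiber, \emph{Persistence and extinction for stochastic ecological models with internal and external variables}, J. Math. Biol. \textbf{79} (2019), 393--431.

\bibitem[CM02]{CM02} L.~Carleson and N.~Makarov, \emph{Laplacian path models}, J. Anal. Math. \textbf{87} (2002), 103--150.

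\bibitem[GS08]{GS08} T.~Gubiec and P.~Szymczak, \emph{Fingered growth in channel geometry: a Loewner-equation approach}, Phys. Rev. E \textbf{77} (2008), 041602.

\bibitem[Has01]{Has01} M.~B.~Hastings, \emph{Growth exponents with 3.99 walkers}, Phys. Rev. E \textbf{64} (2001), 046104.

\bibitem[Hig23]{Hig23} F.~Higgs, \emph{Tip growth in a strongly concentrated aggregation model follows local geodesics}, arXiv:2304.04417.

\bibitem[J\"O03]{JO03} A.~Johansson and A.~\"Oberg, \emph{Square summability of variations of $g$-functions and uniqueness of $g$-measures}, Math. Res. Lett. \textbf{10} (2003), 587--601.

\bibitem[Pom75]{Pom75} Ch.~Pommerenke, \emph{Univalent Functions}, Vandenhoeck \& Ruprecht, G\"ottingen, 1975.

\bibitem[RS13]{RS13} O.~Roth and S.~Schlei\ss inger, \emph{The Schramm--Loewner equation for multiple slits}, arXiv:1311.0672.

\bibitem[SBA11]{SBA11} S.~J.~Schreiber, M.~Bena\"im and K.~A.~S.~Atchad\'e, \emph{Persistence in fluctuating environments}, J. Math. Biol. \textbf{62} (2011), 655--683.

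\bibitem[Sel99]{Sel99} G.~Selander, \emph{Two deterministic growth models related to diffusion-limited aggregation}, doctoral thesis, Royal Institute of Technology, Stockholm, 1999.

\bibitem[STV19]{STV19} A.~Sola, A.~Turner and F.~Viklund, \emph{One-dimensional scaling limits in a planar Laplacian random growth model}, Comm. Math. Phys. \textbf{371} (2019), 285--329.

\end{thebibliography}

\end{document}
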